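\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin = 1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{natbib}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\E}{\mathbb E}

\begin{document}
\title{A Short Proof of the Sharp Inequality between Total Variation and Hellinger Distances for Gaussian Mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a one-page proof of a theorem of \citet{jung2026sharp} on Gaussian location mixtures with compactly supported mixing distributions. If two such mixtures are at a small total variation distance $t$, then their Hellinger distance and the square root of their $\chi^2$-divergence are at most $t^{1-c/\log\log(1/t)}$. The proof applies the three-circles theorem to one explicit Gaussian integral. It uses no orthogonal polynomials and is the same in every dimension. The original theorem requires $c>2$, while our argument covers every $c>\log 3$. A short construction shows that $\log 3$ is optimal.
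\end{abstract}

\section{Introduction}
A Gaussian location mixture is the law of a random vector observed under independent standard Gaussian noise. If the vector has distribution $\pi$ on $\mathbb R^d$, the mixture has density
\begin{align*}
    f_\pi(x) := \int \phi_d(x-\theta)\,d\pi(\theta),
\end{align*}
where $\phi_d$ is the density of $N(0,I_d)$. We compare two mixtures in the distances $\TV(p,q) := \frac12\int|p-q|$ and $H(p,q) := (\frac12\int(\sqrt p-\sqrt q)^2)^{1/2}$. For arbitrary densities, the available bound is $H\le\sqrt{\TV}$. The loss of a square root matters in statistics, because contamination is naturally measured in total variation, whereas empirical Bayes regret is controlled through the Hellinger distance \citep{jiang2009general}.

Much more is known when the mixing distributions have bounded support. \citet{jia2023entropic} showed that the Kullback-Leibler and $\chi^2$-divergences are then comparable to $H^2$, and asked whether $H$ is comparable to $\TV$. \citet{lee2026dimension} made the former comparisons dimension-free. The question about $\TV$ has a positive answer for a bounded number of atoms \citep[Corollary 5]{hundrieser2025local}. In general it was settled in the negative by \citet{jung2026sharp}, who proved that
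\begin{align}
    \label{eq:intro}
    H(f_\pi,f_\eta)\le\sqrt{\chi^2(f_\pi\|f_\eta)}\le t^{1-c/\log\log(1/t)}, \qquad t=\TV(f_\pi,f_\eta),
\end{align}
for every $c>2$ and all small $t$, and that no $c<0.33$ is admissible, even for $H$.

Their proof of \eqref{eq:intro}, the only one we know of, truncates the Hermite expansion of $(f_\pi-f_\eta)/\phi_d$. The polynomial part is handled by multivariate Nikolskii-type and restricted-range inequalities, which are derived from Mehler's formula through bounds on the Christoffel-Darboux kernel. The tail is estimated separately. One could replace the two polynomial inequalities by the $L^1$--$L^2$ comparison that follows from hypercontractivity (the Gaussian form of \citealp[Theorem 9.22]{odonnell2014analysis}). Doing so moves the work into a deeper theorem, and it retains the expansion, the tail estimate and the constant $2$.

In this paper, we prove \eqref{eq:intro} without any of these tools. We write $\int(f_\pi-f_\eta)^2/\phi_d$ as the value at $z=1$ of an explicit entire function $F$. Bounded support gives $F$ at most exponential growth. For $|z|<1/3$, the number $F(z)$ is the integral of a bounded function against two copies of $f_\pi-f_\eta$, so it is $O(t^2)$. Hadamard's three-circles theorem then yields \eqref{eq:intro} for every $c>\log 3\approx1.0986$. We also show that this constant is the best possible.

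Interpolating between a total variation bound and a growth bound in the complex plane is an established idea; see \citet{moitra2013polynomial} and \citet{polyanskiy2017sample}. The closest precedent is \citet{teh2023comparing}, who apply the three-circles theorem to the Laplace transform of $\pi-\eta$ to compare Poisson and Gaussian mixtures. Our contribution is the choice of $F$. It is quadratic in $\pi-\eta$, so a single value of $F$ is already the squared norm that we need.

\subsection{Paper Organization}
Section~\ref{section:main} contains the inequalities and their complete proofs. Section~\ref{section:sharpness}, on which those proofs do not rely, shows that $\log3$ is optimal. Section~\ref{section:discussion} closes with two comments, and Appendix~\ref{appendix:dependency} tracks the dependence on the support and the dimension.

\subsection{Notation}
The Euclidean norm and inner product are $\norm{\cdot}$ and $\langle\cdot,\cdot\rangle$, and $a\vee b:=\max\{a,b\}$. We put $\chi^2(p\|q):=\int(p-q)^2/q$ and $\norm{g}_{L^2(\phi_d)}^2:=\int g^2\phi_d$. Logarithms are natural, and powers of complex numbers use the principal branch. For $c>0$ and $0<t\le1$, let
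\begin{align*}
    \alpha_c(t):=\frac{c}{\log(\log(1/t)\vee e)}.
\end{align*}
We exclude throughout the trivial case $f_\pi=f_\eta$.

\section{Main Results}
\label{section:main}
With $c=2+\delta$, the two theorems and the corollary below are Theorems 2.1 and 2.5 and Corollary 2.4 of \citet{jung2026sharp}.

\begin{theorem}[TV distance controls the $\chi^2$-divergence]
    \label{theorem:chi}
    For $c>\log3$, $M>0$ and $d\ge1$, there is a constant $C_0=C_0(c,M,d)$ with the following property. If $\pi$ and $\eta$ are probability measures on $[-M,M]^d$ and $t=\TV(f_\pi,f_\eta)$, then
    \begin{align*}
        \sqrt{\chi^2(f_\pi\|f_\eta)}\le\big(C_0\vee t^{-\alpha_c(t)}\big)\,t.
    \end{align*}
\end{theorem}

\begin{corollary}[TV distance controls the Hellinger distance]
    \label{corollary:hellinger}
    In the setting of Theorem~\ref{theorem:chi}, we have $H(f_\pi,f_\eta)\le\big(C_0\vee t^{-\alpha_c(t)}\big)\,t$.
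\end{corollary}
\begin{proof}
    Integrate $(\sqrt p-\sqrt q)^2\le(p-q)^2/q$ with $p=f_\pi$ and $q=f_\eta$.
\end{proof}

As in \citet{jung2026sharp}, we first treat the case where the denominator $f_\eta$ is replaced by $\phi_d$.

\begin{theorem}[TV distance controls the $L^2(\phi_d)$ norm]
    \label{theorem:norm}
    For $c>\log3$, $M>0$ and $d\ge1$, there is a constant $C_0=C_0(c,M,d)$ with the following property. If $\pi$ and $\eta$ are probability measures on $[-2M,2M]^d$, $t=\TV(f_\pi,f_\eta)$ and $g=(f_\pi-f_\eta)/\phi_d$, then
    \begin{align*}
        \norm{g}_{L^2(\phi_d)}\le\big(C_0\vee t^{-\alpha_c(t)}\big)\,t.
    \end{align*}
\end{theorem}

The proof uses two textbook facts. First, if $Y\sim N(m,I_d)$ and $\operatorname{Re}a>0$, then
\begin{align}
    \label{eq:gaussian}
    \E\exp\Big(-\frac a2\norm{Y}^2\Big)=(1+a)^{-d/2}\exp\Big(-\frac{a}{1+a}\cdot\frac{\norm{m}^2}{2}\Big).
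\end{align}
This follows by completing the square for real $a$, and by analyticity for complex $a$. Second, Hadamard's three-circles theorem \citep[Section VI.3]{conway1978functions} states that, for $F$ entire and $0<\rho<1<R$,
\begin{align}
    \label{eq:hadamard}
    |F(1)|\le\Big(\max_{|z|=\rho}|F(z)|\Big)^{1-\lambda}\Big(\max_{|z|=R}|F(z)|\Big)^{\lambda},
    \qquad \lambda=\frac{\log(1/\rho)}{\log(R/\rho)}.
\end{align}

\begin{proof}[Proof of Theorem~\ref{theorem:norm}]
    Put $\mu=\pi-\eta$ and $h=f_\pi-f_\eta$. Then $\int|h|=2t$, and $|\mu|$ has mass at most $2$ and is supported in the ball of radius $r=2M\sqrt d$ about the origin. Consider the entire function
    \begin{align*}
        F(z):=\iint\exp\Big(-\frac{1+z}{8}\norm{\theta-\theta'}^2-\frac{1-3z}{8}\norm{\theta+\theta'}^2\Big)\,d\mu(\theta)\,d\mu(\theta').
    \end{align*}
    At $z=1$ the integrand is $e^{\langle\theta,\theta'\rangle}=\int\phi_d(x-\theta)\phi_d(x-\theta')/\phi_d(x)\,dx$. For every $z$, its modulus is at most $e^{2r^2|z|}$, because $\norm{\theta\pm\theta'}\le2r$. Therefore
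    \begin{align}
        \label{eq:large}
        F(1)=\norm{g}_{L^2(\phi_d)}^2, \qquad |F(z)|\le4e^{2r^2|z|}.
    \end{align}

    \emph{The bound on a small circle.} Let $|z|=\rho<1/3$. The numbers
    \begin{align*}
        a=\frac{1+z}{1-z},\qquad b=\frac{1-3z}{1+3z}
    \end{align*}
    have positive real parts, so the function
    \begin{align*}
        K(x,x'):=\exp\Big(-\frac a4\norm{x-x'}^2-\frac b4\norm{x+x'}^2\Big)
    \end{align*}
    satisfies $|K|\le1$. If $X\sim N(\theta,I_d)$ and $X'\sim N(\theta',I_d)$ are independent, then $(X\pm X')/\sqrt2$ are independent with laws $N((\theta\pm\theta')/\sqrt2,I_d)$. Since $\frac{a}{1+a}=\frac{1+z}{2}$ and $\frac{b}{1+b}=\frac{1-3z}{2}$, formula \eqref{eq:gaussian} shows that the integrand of $F(z)$ equals $(1+a)^{d/2}(1+b)^{d/2}\,\E K(X,X')$. By Fubini's theorem,
    \begin{align*}
        F(z)=(1+a)^{d/2}(1+b)^{d/2}\iint K(x,x')\,h(x)\,h(x')\,dx\,dx'.
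    \end{align*}
    Both $|1+a|=2/|1-z|$ and $|1+b|=2/|1+3z|$ are at most $B:=2/(1-3\rho)$. Hence
    \begin{align}
        \label{eq:small}
        |F(z)|\le4B^dt^2\qquad\text{for }|z|=\rho.
    \end{align}

    \emph{Interpolation.} Let $L=\log(1/t)$. Inserting \eqref{eq:large} and \eqref{eq:small} into \eqref{eq:hadamard}, and using $B\ge1$ and $\lambda\le\log(1/\rho)/\log R$, we obtain
    \begin{align}
        \label{eq:master}
        \log\frac{\norm{g}_{L^2(\phi_d)}}{t}\le\log(2B^{d/2})+\log(1/\rho)\,\frac{L+r^2R}{\log R}\qquad\text{for all }R>1.
    \end{align}
    As $c>\log3$, we can fix $\rho\in(0,1/3)$ and $\gamma\in(0,1)$ with $c':=\log(1/\rho)/\gamma<c$. There is then $L_0=L_0(c,M,d)\ge e$ such that
    \begin{align}
        \label{eq:L0}
        \log(2B^{d/2})+c'\,\frac{\Lambda+r^2\Lambda^\gamma}{\log\Lambda}\le\frac{c\Lambda}{\log\Lambda}\qquad\text{for all }\Lambda\ge L_0.
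    \end{align}
    Take $\Lambda=L\vee L_0$ and $R=\Lambda^\gamma$. By \eqref{eq:master} and \eqref{eq:L0}, we have $\norm{g}_{L^2(\phi_d)}\le t\exp(c\Lambda/\log\Lambda)$. The exponential equals $t^{-\alpha_c(t)}$ if $L\ge L_0$, and it equals $C_0:=\exp(cL_0/\log L_0)$ otherwise.
\end{proof}

It remains to restore the denominator $f_\eta$. We use the same convexity step as \citet{jung2026sharp}.

\begin{proof}[Proof of Theorem~\ref{theorem:chi}]
    Since $u\mapsto1/u$ is convex, $1/f_\eta(x)\le\int\phi_d(x-\theta)^{-1}\,d\eta(\theta)$. Thus
    \begin{align*}
        \chi^2(f_\pi\|f_\eta)\le\int\left[\int\frac{(f_\pi(x+\theta)-f_\eta(x+\theta))^2}{\phi_d(x)}\,dx\right]d\eta(\theta).
    \end{align*}
    For $\theta\in[-M,M]^d$, the shifts of $\pi$ and $\eta$ by $-\theta$ are supported on $[-2M,2M]^d$, and their mixtures are still at total variation distance $t$. Theorem~\ref{theorem:norm} therefore bounds the bracket by $(C_0\vee t^{-\alpha_c(t)})^2t^2$.
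\end{proof}

\begin{remark}[Origin of the number $3$]
    By \eqref{eq:gaussian}, bounded Gaussian functions of $(X,X')$ have as their expectations all the kernels
    \begin{align*}
        \exp\Big(-\frac{1+u}{8}\norm{\theta-\theta'}^2-\frac{1+v}{8}\norm{\theta+\theta'}^2\Big),\qquad |u|,|v|<1.
    \end{align*}
    The kernel we want, $e^{\langle\theta,\theta'\rangle}$, corresponds to $(u,v)=(1,-3)$. The function $F$ follows the complex line $(u,v)=(z,-3z)$ through that point, and this line leaves the bidisc at $|z|=1/3$.
\end{remark}

\section{Sharpness}
\label{section:sharpness}
We now show that the proof above loses nothing in the constant $c$. The following statement improves Theorem 3.1 of \citet{jung2026sharp}, which gives a lower bound with constant $0.33$. In this section, asymptotic notation may depend on $M$.

\begin{theorem}[Optimality of $\log 3$]
    \label{theorem:sharp}
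    For every $M>0$, there is a sequence of pairs $(\pi_n,\eta_n)$ of probability measures on $[-M,M]$ such that $t_n:=\TV(f_{\pi_n},f_{\eta_n})$ is positive, tends to zero, and satisfies
    \begin{align*}
        H_n:=H(f_{\pi_n},f_{\eta_n})\ge t_n^{\,1-(\log3-o(1))/\log\log(1/t_n)}.
    \end{align*}
\end{theorem}

Taking products with a point mass in the other coordinates preserves both distances. Hence Corollary~\ref{corollary:hellinger}, and with it Theorems~\ref{theorem:chi} and \ref{theorem:norm}, fails for $c<\log3$, whatever $M$ and $d$ are.

Like that of Jung and Gao, our example prescribes moments of $\pi_n-\eta_n$. We use the standard device of an $n$-th finite difference, which we tilt by $e^{\theta^2/4}$.

\begin{proof}[Proof of Theorem~\ref{theorem:sharp}]
    We index the sequence by $n=6j+1$, where $j\to\infty$. Define the signed measure
    \begin{align*}
        \nu_n:=\Big(\frac{n}{2M}\Big)^n\sum_{k=0}^n(-1)^{n-k}\binom nk\delta_{(2k-n)M/n}.
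    \end{align*}
    Let $S$ be a sum of $n$ independent uniform variables on $[-M/n,M/n]$. Applying the fundamental theorem of calculus $n$ times gives $\int G\,d\nu_n=\E G^{(n)}(S)$ for smooth $G$.

    Because $n$ is odd, reflection about zero changes the sign of $\nu_n$. The positive and negative parts of $e^{\theta^2/4}\,d\nu_n(\theta)$ therefore have the same mass $Z_n\asymp(n/M)^n$. Divide them by $Z_n$ to define $\pi_n$ and $\eta_n$. With $w_n:=n!/Z_n=e^{O(n)}$, we have
    \begin{align}
        \label{eq:difference}
        \int G(\theta)\,e^{-\theta^2/4}\,d(\pi_n-\eta_n)(\theta)=w_n\,\frac{\E G^{(n)}(S)}{n!}.
    \end{align}

    \emph{Upper bound on $t_n$.} For $G_x(\theta)=\phi_1(x-\theta)e^{\theta^2/4}$, the left side of \eqref{eq:difference} is $f_{\pi_n}(x)-f_{\eta_n}(x)$. The function $G_x$ is entire, and $|G_x(\theta)|=\phi_1(x-\operatorname{Re}\theta)\,e^{|\theta|^2/4}$ for $\theta\in\mathbb C$. Apply Cauchy's formula on the circle of radius $\sqrt{2n}$ about $S$, take absolute values, and integrate over $x$. Since $|S|\le M$, this gives
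    \begin{align}
        \label{eq:TVupper}
        2t_n\le w_n\,(2n)^{-n/2}\,e^{(\sqrt{2n}+M)^2/4}=w_n\Big(\frac{e}{2n}\Big)^{n/2}e^{o(n)}.
    \end{align}

    \emph{Lower bound on $H_n$.} Let $s>0$. The integral of $e^{2sx}$ against either mixture is at most $e^{2s^2+2sM}$. Factoring $f_{\pi_n}-f_{\eta_n}$ as a difference of squares and using the Cauchy-Schwarz inequality, we get
    \begin{align*}
        e^{s^2/2}\int e^{s\theta}\,d(\pi_n-\eta_n)(\theta)=\int e^{sx}\big(f_{\pi_n}(x)-f_{\eta_n}(x)\big)\,dx\le\sqrt8\,H_n\,e^{s^2+sM}.
    \end{align*}
    Now use \eqref{eq:difference} with $G(\theta)=e^{s\theta}e^{\theta^2/4}$. The Taylor coefficients of $G$ at zero are nonnegative, and so are the moments of the symmetric variable $S$. Writing $\ell=4j+1$, so that $\ell+2j=n$, we find
    \begin{align*}
        \int e^{s\theta}\,d(\pi_n-\eta_n)(\theta)\ge w_n\frac{G^{(n)}(0)}{n!}\ge w_n\,\frac{s^\ell}{\ell!}\cdot\frac{1}{4^j\,j!}.
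    \end{align*}
    Choose $s=\sqrt\ell$. Both $\ell$ and $4j$ are $2n/3+O(1)$, so Stirling's formula yields
    \begin{align}
        \label{eq:Hlower}
        H_n\ge w_n\Big(\frac e\ell\Big)^{\ell/2}\Big(\frac{e}{4j}\Big)^{j}e^{-o(n)}=w_n\Big(\frac{3e}{2n}\Big)^{n/2}e^{-o(n)}.
    \end{align}

    \emph{Conclusion.} By \eqref{eq:Hlower} we have $t_n>0$; put $L_n=\log(1/t_n)$. Inequality \eqref{eq:TVupper} gives $L_n\ge(\frac12-o(1))\,n\log n$, and in particular $t_n\to0$. Corollary~\ref{corollary:hellinger} and \eqref{eq:Hlower} give
    \begin{align*}
        (1-o(1))L_n\le\log(1/H_n)\le\big(\tfrac12+o(1)\big)\,n\log n.
    \end{align*}
    Hence $L_n/\log L_n\sim n/2$. Dividing \eqref{eq:Hlower} by \eqref{eq:TVupper}, we conclude that
    \begin{equation*}
        \log\frac{H_n}{t_n}\ge\frac n2\log3-o(n)=(\log3-o(1))\frac{L_n}{\log L_n}.\qedhere
    \end{equation*}
\end{proof}

\section{Discussion}
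\label{section:discussion}
Theorems~\ref{theorem:chi} and \ref{theorem:sharp} identify $\log3$ as the threshold for $c$ in \eqref{eq:intro} in every fixed dimension. They do not decide the endpoint $c=\log3$, which depends on lower-order terms.

For mixing distributions on a Euclidean ball of fixed radius, the dimension enters our proof only through the factor $B^d$ in \eqref{eq:small}. In view of \citet{lee2026dimension}, it is natural to ask for the best $c$ when the inequality is required to hold uniformly in $d$. We do not know whether it is still $\log3$.

\appendix

\section{Dependency of the Constant}
\label{appendix:dependency}
Appendix A.3 of \citet{jung2026sharp} gives $\log C_0=O(d+(M^2d)^p)$ for $c>2$ and $p>(c+2)/(c-2)$, with an implied constant depending only on $c$ and $p$. Our proof gives the same bound in the larger range $c>\log3$ and $p>c/(c-\log3)$.

To see this, set $\gamma=1-1/p$. Then $\gamma c>\log3$, so there is $\rho\in(0,1/3)$ with $c'=\log(1/\rho)/\gamma<c$. For a large enough $A=A(c,p)$, the inequality in \eqref{eq:L0} holds whenever
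\begin{align*}
    \Lambda\ge e,\qquad \frac{\Lambda}{\log\Lambda}\ge Ad,\qquad \Lambda\ge(Ar^2)^p.
\end{align*}
Indeed, each of $\log(2B^{d/2})$ and $c'r^2\Lambda^\gamma/\log\Lambda$ is then at most $(c-c')\Lambda/(2\log\Lambda)$. Since $\Lambda/\log\Lambda$ increases on $[e,\infty)$, we may take $L_0$ to be the least number satisfying the three conditions. One of them is an equality at $L_0$, and therefore
\begin{align*}
    \log C_0=\frac{cL_0}{\log L_0}\le c\,\big(e\vee Ad\vee(4AM^2d)^p\big).
\end{align*}

\end{document}
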